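\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Oj}{\Omega_j}
\newcommand{\Oinf}{\Omega_\infty}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\capacity}{cap}

\begin{document}

\title{Boundary rectifiability for $W^{1,1}$ coefficients\\ via Harnack's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Toro and Zhao proved that a bounded uniform domain with Ahlfors regular boundary has rectifiable boundary if the elliptic measure of some operator with $W^{1,1}$ coefficients is an $A_\infty$ weight. We give a short proof. After one blow-up, Harnack's inequality for a directional derivative produces a ball in the complement of the domain. No uniform rectifiability, square functions or singular integrals are involved. The argument also yields their theorems on qualitative absolute continuity and on continuous coefficients.
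\end{abstract}

\section{Introduction}

Absolute continuity of harmonic measure strongly restricts the geometry of a domain. In a uniform domain with Ahlfors regular boundary, the $A_\infty$ property makes the boundary uniformly rectifiable \cite{HMU}, and this in turn gives exterior corkscrew points \cite{AHMNT}. Qualitative versions, and versions without connectivity hypotheses, appear in \cite{ABHM}, \cite{AHMMMTV} and \cite{HLMN}. Variable coefficients whose gradient obeys a Carleson condition are treated in \cite{HMT}, \cite{ABHM} and \cite{HMMTZ}. Toro and Zhao \cite{TZ} used blow-ups to treat coefficients which are in $W^{1,1}$ or continuous. Independently, Azzam and Mourgoglou \cite{AM} used tangent measures to obtain rectifiability for coefficients with vanishing mean oscillation at the boundary, in a wider class of uniform domains.

The purpose of this note is to derive the three theorems of \cite{TZ} from textbook facts. Throughout, $\Omega\subset\R^n$, $n\ge3$, is a bounded domain, $\sigma=\HH|_{\pO}$, and $L=-\divg(A\nabla)$. Here $A$ is a real measurable matrix, not necessarily symmetric, such that for some $0<\lambda\le\Lambda$
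\begin{equation}\label{UE}
\langle A(X)\xi,\xi\rangle\ge\lambda|\xi|^2,\qquad |A(X)\xi|\le\Lambda|\xi|\qquad(X\in\Omega,\ \xi\in\R^n).
\end{equation}
We write $\omega_L^X$ for the elliptic measure with pole $X$. The remaining terms are defined in Section \ref{s:prelim}. The main theorem is the following.

\begin{theorem}[Toro--Zhao]\label{t:main}
Suppose that $\Omega$ is uniform, $\pO$ is Ahlfors regular, and $A\in W^{1,1}(\Omega)$ satisfies \eqref{UE}. If $\omega_L\in A_\infty(\sigma)$, then $\Omega$ has finite perimeter, its measure theoretic boundary $\partial_*\Omega$ satisfies $\HH(\pO\setminus\partial_*\Omega)=0$, and $\pO$ is $(n-1)$-rectifiable.
\end{theorem}

\begin{theorem}\label{t:qual}
All conclusions of Theorem \ref{t:main} remain true if the $A_\infty$ hypothesis is replaced by $\sigma\ll\omega_L^{X_0}$ for some $X_0\in\Omega$.
\end{theorem}

In \cite{TZ} the rectifiability assertion of Theorem \ref{t:qual} is deduced from a local form of Theorem \ref{t:main} by a stopping time argument. Here Theorem \ref{t:qual} is proved directly, and Theorem \ref{t:main} is a special case.

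\begin{theorem}[Toro--Zhao]\label{t:cont}
Suppose that $\Omega$ is uniform, $\pO$ is Ahlfors regular, and $A\in C(\overline\Omega)$ satisfies \eqref{UE}. If $\omega_L\in A_\infty(\sigma)$, then the exterior corkscrew condition holds at all radii below some $r_\Omega>0$, so that $\Omega$ is NTA.
\end{theorem}

The difficulty in all three theorems is to find balls in the complement of $\Omega$. Toro and Zhao show that a tangent domain is uniform with Ahlfors regular boundary, construct its elliptic measure, transfer the $A_\infty$ property to it, and then obtain the balls from \cite{HMU} and \cite{AHMNT}. The alternatives to this last step that we know of rest on square function estimates and Carleson packing conditions (\cite{HMT}, \cite{ABHM}, \cite{HLMN}) or on Riesz transforms \cite{AHMMMTV}.

We replace all of this by one observation. At a Lebesgue point of $d\omega_L/d\sigma$, an averaged Green function blows up to a nonzero function $v\ge0$ which solves a constant coefficient equation in a limit domain and has \emph{bounded gradient}. Normalize so that $\sup|\nabla v|=1$, and choose a point $X$ and a direction $e$ with $\partial_ev(X)$ close to $1$. Then $1-\partial_ev$ is a nonnegative solution which is small at $X$, and hence small along Harnack chains starting at $X$. So $v$ is almost affine along these chains. As $v\ge0$, they cannot go far in the direction $-e$. In a uniform domain this means that there is a hole in that direction.

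Several ingredients are borrowed. Blowing up to freeze the coefficients, and concluding through the measure theoretic boundary, is the scheme of \cite{TZ}; see also \cite{AM}. Applying the maximum principle to a directional derivative where the gradient is nearly maximal is a device of Alt and Caffarelli \cite{AC}. That an almost constant gradient of the Green function constrains the boundary is central to the work of Lewis and Vogel \cite{LV} and to \cite{HLMN}, where the almost constancy comes from square function estimates. What we add is that, in a uniform domain, the device of \cite{AC} is enough on its own to produce exterior balls. No result of these papers is used below. We also do without the doubling property of elliptic measure, the boundary comparison principle and Sobolev extension.

\section{Preliminaries}\label{s:prelim}

Let $\delta(X)=\dist(X,\Omega^c)$, $\Delta(q,r)=B(q,r)\cap\pO$ and $L^*=-\divg(A^T\nabla)$. The set $\partial_*\Omega\subset\pO$ consists of the points at which both $\Omega$ and $\Omega^c$ have positive upper Lebesgue density. Weak convergence of Radon measures is tested against $C_c(\R^n)$. Constants $c,C$ may depend on $\Omega$ and $L$, but never on points, radii or indices of sequences.

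\begin{defn}
The domain $\Omega$ is \textbf{uniform} if there are $M,C_1,C_2\ge1$ and $R>0$ with the following two properties.
\begin{itemize}
\item[(i)] For $q\in\pO$ and $0<r<R$ there is a \textbf{corkscrew point} $X(q,r)\in\Omega\cap B(q,r)$ whose distance to $\pO$ exceeds $r/M$.
\item[(ii)] If $X,Y\in\Omega$, $\kappa\ge1$ and $|X-Y|\le\kappa\min\{\delta(X),\delta(Y)\}$, then $X$ and $Y$ are joined by a \textbf{Harnack chain}: at most $C_2(1+\log_2\kappa)$ balls $B\subset\Omega$, each meeting the next, with $C_1^{-1}\diam B\le\dist(B,\pO)\le C_1\diam B$.
\end{itemize}
The \textbf{exterior corkscrew condition} is (i) with $\Omega^c$ in place of $\Omega$, for some $M$ and $R$. A uniform domain satisfying it is \textbf{NTA}.
\end{defn}

\begin{defn}
Let $\MM$ be the class of nonzero Radon measures $\tau$ on $\R^n$ such that $\sup_{X,r}r^{1-n}\tau(B(X,r))<\infty$. A measure $\tau\in\MM$ is \textbf{Ahlfors regular} if for some $c>0$ we have $\tau(B(q,r))\ge cr^{n-1}$ whenever $q\in\spt\tau$ and $0<r<1$. We call $\pO$ Ahlfors regular if $\sigma$ is Ahlfors regular with support $\pO$.
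\end{defn}

\begin{defn}
We write $\omega_L\in A_\infty(\sigma)$ if there are $C,\theta>0$ such that
\begin{equation}\label{Ainf}
\frac{\omega_L^{X(q,r)}(E)}{\omega_L^{X(q,r)}(\Delta')}\le C\left(\frac{\sigma(E)}{\sigma(\Delta')}\right)^\theta
\end{equation}
for $q\in\pO$, $0<r<\min\{R,\diam\Omega\}$, surface balls $\Delta'\subset\Delta(q,r)$ and Borel sets $E\subset\Delta'$.
\end{defn}

From now on $\Omega$ is uniform and $\pO$ is Ahlfors regular. We use the following classical facts.

\begin{itemize}
\item[(F1)] \emph{Interior theory} \cite[Chapters 2 and 8]{GT}. Solutions for $L$ and $L^*$ satisfy the maximum principle, the De Giorgi--Nash H\"older estimate and, when nonnegative, Harnack's inequality. Nonnegative subsolutions satisfy Caccioppoli's inequality. A solution $v$ of a constant coefficient equation in $B(X,r)$ is smooth, and $|\nabla v(X)|\le Cr^{-1}\sup_{B(X,r)}|v|$. The constants depend only on $n,\lambda,\Lambda$.

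\item[(F2)] \emph{Wiener's criterion} (\cite{LSW}, \cite[Chapter 6]{HKM}). For compact $K$, let $\capacity(K)$ be the infimum of $\int|\nabla\psi|^2$ over compactly supported $\psi\in W^{1,2}(\R^n)$ which are continuous near $K$ and at least $1$ on $K$. The measure $\sigma|_{\Delta(q,r)}$ has mass at least $cr^{n-1}$ and Newtonian potential at most $Cr$, so
\begin{equation}\label{CDC}
\capacity\big(\overline{B(q,r)}\setminus\Omega\big)\ge cr^{n-2}\qquad(q\in\pO,\ 0<r<1).
\end{equation}
Hence every boundary point is regular. That is, if $\varphi\in C_c^\infty(\R^n)$, $H-\varphi\in W_0^{1,2}(\Omega)$, and $LH=0$ or $L^*H=0$ off a compact subset of $\Omega$, then $H$ attains the boundary values $\varphi$ continuously. When $LH=0$ in all of $\Omega$, we have $H(X)=\int\varphi\,d\omega_L^X$ by the definition of elliptic measure.

\item[(F3)] \emph{Differentiation of measures} \cite[Sections 1.6 and 1.7]{EG}. Let $\mu,\tau$ be Radon measures, and let $k$ be the density of the absolutely continuous part of $\mu$ with respect to $\tau$. Then $|\mu-k(q)\tau|(B(q,r))=o\big(\tau(B(q,r))\big)$ as $r\to0$, for $\tau$-a.e.\ $q$.

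\item[(F4)] \emph{Sets of finite perimeter} \cite[Sections 5.7, 5.8 and 5.11]{EG}. If $\HH(\pO)<\infty$, then $\Omega$ has finite perimeter and $\partial_*\Omega$ is $(n-1)$-rectifiable.
\end{itemize}

The first two lemmas put uniformity and (F3) in the form we need.

\begin{lemma}\label{l:chain}
There is $N=N(M,C_1,C_2)$ with the following property. Let $0<t<R$, and let $X,W\in\Omega$ satisfy $\delta(X)\ge t/2$ and $|X-W|\le4t$. Then there are points $Z_0=X,Z_1,\dots,Z_N$ with $|Z_{i+1}-Z_i|\le\delta(Z_i)/2$ for $i<N$ and $|Z_N-W|\le t/2$.
\end{lemma}

\begin{proof}
If $\delta(W)\ge t/4$, let $Y=W$. Otherwise let $Y=X(q,t/4)$, where $q$ is a boundary point nearest to $W$. In both cases $|Y-W|\le t/2$ and $\delta(Y)\ge t/(4M)$, so $X$ and $Y$ are joined by a Harnack chain with $\kappa=18M$. Take a polygon from $X$ to $Y$ with one side in each ball of the chain, and cut each side into $\lceil2C_1\rceil$ equal parts. Let the $Z_i$ be the resulting points, with $Y$ repeated if necessary.
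\end{proof}

For a measure $\mu$ we set $\mu_{q,r}(E)=r^{1-n}\mu(q+rE)$.

\begin{lemma}\label{l:tan}
Let $\mu,\tau,k$ be as in (F3), with $\tau$ Ahlfors regular. For $\tau$-a.e.\ $q$ with $k(q)>0$ there are $r_j\to0$ such that $\mu_{q,r_j}$ converges weakly to a measure in $\MM$.
\end{lemma}

\begin{proof}
For $q\in\spt\tau$ and $r<1$, the measures $\tau_{q,r}$ obey the same upper bound as $\tau$ and give mass at least $c$ to $B(0,1)$. So some sequence $\tau_{q,r_j}$ with $r_j\to0$ converges to a measure in $\MM$. By (F3), for $\tau$-a.e.\ $q$ the difference $\mu_{q,r}-k(q)\tau_{q,r}$ tends to $0$ in total variation on bounded sets.
\end{proof}

It is convenient to average over the pole. Fix a ball $B_0$ with $\overline{B_0}\subset\Omega$, and let
\[
\omega=\int_{B_0}\omega_L^X\,dX.
\]
By Harnack's inequality, $\omega$ is comparable to $\omega_L^X$ for each fixed $X\in\Omega$. Let $u\in W_0^{1,2}(\Omega)$ be the Lax--Milgram solution of $L^*u=\chi_{B_0}$. Outside $\Omega$, set $u=0$ and $A=\lambda I$. By (F1) and (F2), $u$ is positive in $\Omega$ and continuous in $\R^n$.

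Given $\varphi\in C_c^\infty(\R^n\setminus\overline{B_0})$, let $H(X)=\int\varphi\,d\omega_L^X$. Testing $LH=0$ with $u$, and the equation for $u$ with $H-\varphi$, gives
\begin{equation}\label{Riesz}
-\int\langle A\nabla\varphi,\nabla u\rangle=\int_\Omega\langle A\nabla(H-\varphi),\nabla u\rangle=\int_{B_0}H=\int\varphi\,d\omega.
\end{equation}
The next lemma is a weak form of the standard comparison between Green function and elliptic measure \cite{CFMS}. We include a proof by the classical capacitary argument.

\begin{lemma}\label{l:green}
There is $r_0>0$ such that for $q\in\pO$ and $0<r<r_0$,
\begin{align}
\omega(B(q,r))&\le Cr^{n-2}\sup_{B(q,2r)}u,\label{low}\\
r^{n-2}\sup_{B(q,r)}u&\le C\,\omega(B(q,2r)).\label{up}
\end{align}
In particular, every surface ball has positive $\omega$ measure.
\end{lemma}

\begin{proof}
Take $r_0<1$ so small that $B=B(q,2r)$ misses $\overline{B_0}$. By \eqref{Riesz}, $u$ is a subsolution for $L^*$ in $B$. Use \eqref{Riesz} with a cutoff function equal to $1$ on $B(q,r)$ and supported in $B(q,3r/2)$. Caccioppoli's inequality then gives \eqref{low}.

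For \eqref{up}, let $w$ solve $L^*w=0$ in $B$ with $w-u\in W_0^{1,2}(B)$. Then $w\ge u$, so Harnack's inequality gives
\[
m:=\min_{\overline{B(q,r)}}w\ge c\sup_{B(q,r)}u>0.
\]
The function $\psi=\min\{(w-u)/m,1\}\in W_0^{1,2}(B)$ is continuous in $B$ and equals $1$ on $\overline{B(q,r)}\setminus\Omega$. By \eqref{CDC},
\[
c\,m\,r^{n-2}\le\lambda m\int_B|\nabla\psi|^2\le\int_B\langle A\nabla\psi,\nabla(w-u)\rangle=-\int_B\langle A\nabla\psi,\nabla u\rangle\le\omega(B).
\]
The last step follows from \eqref{Riesz}, because $\psi$ is a $W^{1,2}$ limit of functions $\varphi\in C_c^\infty(B)$ with $0\le\varphi\le1$.
\end{proof}

\section{Blow-ups and exterior balls}\label{s:blow}

Given $q_j\in\pO$, $r_j\to0$ and $c_j>0$, let
\begin{gather*}
\Oj=\frac{\Omega-q_j}{r_j},\qquad \delta_j=\dist(\cdot,\Oj^c),\qquad A_j(Z)=A(q_j+r_jZ),\\
u_j(Z)=\frac{c_j}{r_j}\,u(q_j+r_jZ),\qquad \omega_j=c_j\,\omega_{q_j,r_j}.
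\end{gather*}
By scaling, Lemmas \ref{l:chain} and \ref{l:green} hold for these objects with the same $N$ and $C$, at radii below $R/r_j$ and $r_0/r_j$ respectively. We write $(A_j)_B$ for the average of $A_j$ over $B$.

\begin{theorem}\label{t:hole}
Assume that
\begin{itemize}
\item[(a)] $\omega_j$ converges weakly to a measure $\nu\in\MM$;
\item[(b)] for every ball $B$, $\int_B|A_j-(A_j)_B|\to0$ along any subsequence for which $B\subset\Oj$.
\end{itemize}
Then some ball is disjoint from $\Oj$ for infinitely many $j$.
\end{theorem}

We first pass to the limit. In this section constants may also depend on $\nu$.

\begin{lemma}\label{l:limit}
Under (a) and (b), along a subsequence, $\delta_j\to\delta_\infty$ and $u_j\to u_\infty$ locally uniformly in $\R^n$. With $\Oinf=\{\delta_\infty>0\}$, the following hold.
\begin{enumerate}
\item $\delta_\infty=\dist(\cdot,\Oinf^c)$.
\item $0\le u_\infty\le C\delta_\infty$ and $u_\infty\not\equiv0$.
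\item In each ball $B$ with $\overline B\subset\Oinf$, we have $\divg(A_B^T\nabla u_\infty)=0$ for some constant matrix $A_B$ satisfying \eqref{UE}.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\delta_j$ are $1$-Lipschitz and vanish at $0$, so a subsequence converges locally uniformly. The limit is $1$-Lipschitz, whence $\delta_\infty\le\dist(\cdot,\Oinf^c)$. Points of $\Oj^c$ nearest to a given $X$ accumulate at a zero of $\delta_\infty$ at distance $\delta_\infty(X)$ from $X$. This proves (1).

Let $X\in\R^n$ and $\rho>\delta_\infty(X)$. For large $j$, each point of $B(X,\rho)\cap\Oj$ lies in a ball $B(p,2\rho)$ with $p\in\partial\Oj$, and then $B(p,4\rho)\subset B(X,7\rho)$. Since $u_j=0$ off $\Oj$, \eqref{up} and (a) give
\begin{equation}\label{linear}
\limsup_{j\to\infty}\sup_{B(X,\rho)}u_j\le C\rho^{2-n}\,\nu\big(\overline{B(X,7\rho)}\big)\le C\rho.
\end{equation}
Thus the $u_j$ are locally uniformly bounded. They are equicontinuous at each point of $\Oinf^c$, because there $\rho$ may be arbitrarily small in \eqref{linear}. They are equicontinuous at each point of $\Oinf$ by the H\"older estimate, because near such a point $\divg(A_j^T\nabla u_j)=0$ for large $j$. So a further subsequence converges locally uniformly, and \eqref{linear} gives $0\le u_\infty\le C\delta_\infty$. If $u_\infty\equiv0$, then \eqref{low} gives $\omega_j(B(0,\rho))\to0$ for every $\rho$, contradicting $\nu\ne0$. This proves (2).

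Finally, let $\overline B\subset\Oinf$. A slightly larger ball lies in $\Oj$ for large $j$, so $\nabla u_j\rightharpoonup\nabla u_\infty$ in $L^2(B)$ by Caccioppoli's inequality. Along a subsequence, $(A_j)_B$ tends to a matrix $A_B$ satisfying \eqref{UE}. By (b) and the boundedness of $A$, we have $A_j\to A_B$ in $L^2(B)$. Letting $j\to\infty$ in $\int\langle A_j\nabla\varphi,\nabla u_j\rangle=0$, for $\varphi\in C_c^\infty(B)$, proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hole}]
We work along the subsequence of Lemma \ref{l:limit}. By (2), (3) and the gradient estimate in the balls $B(X,\delta_\infty(X)/2)$, the number $\ell=\sup_{\Oinf}|\nabla u_\infty|$ is finite. Integrating along a segment to a nearest point of $\Oinf^c$ gives $u_\infty\le\ell\,\delta_\infty$, so $\ell>0$. The function $v=u_\infty/\ell$ therefore satisfies
\[
0\le v\le\delta_\infty,\qquad\sup_{\Oinf}|\nabla v|=1.
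\]
Let $\epsilon>0$ be a small number, to be fixed below. Choose $X\in\Oinf$ and a unit vector $e$ with $\partial_ev(X)\ge1-\epsilon$, and put
\[
t=\delta_\infty(X),\qquad P=X-3te.
\]
We claim that $B(P,t/2)$ is disjoint from $\Oj$ for all large $j$.

Suppose not. Then for infinitely many $j$ we can apply Lemma \ref{l:chain} in $\Oj$ to $X$ and a point $W\in B(P,t/2)\cap\Oj$. The $N+1$ points it provides stay bounded as $j\to\infty$. Passing to a limit, we obtain points $Z_0=X,Z_1,\dots,Z_N$ with
\[
|Z_{i+1}-Z_i|\le\tfrac12\delta_\infty(Z_i),\qquad|Z_N-P|\le t.
\]
By induction, $2^{-i}t\le\delta_\infty(Z_i)\le2^it$. Hence the polygon $\gamma$ through these points lies in $\Oinf$ and has length at most $2^Nt$.

The function $h=1-\partial_ev$ is nonnegative in $\Oinf$, and $h(X)\le\epsilon$. By (3), it solves a constant coefficient equation in each ball $B(Z_i,\frac34\delta_\infty(Z_i))$. Harnack's inequality gives $h\le C_0h(Z_i)$ on the segment $[Z_i,Z_{i+1}]$, with $C_0=C_0(n,\lambda,\Lambda)\ge1$. Since $|\nabla v|\le1$, it follows that
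\[
|\nabla v-e|^2\le2h\le2C_0^N\epsilon\qquad\text{on }\gamma.
\]
Neither $N$ nor $C_0$ depends on $\epsilon$, so we may take $\epsilon$ such that $(2C_0^N\epsilon)^{1/2}\le2^{-N-1}$. Integrating $\nabla v$ along $\gamma$, we get
\[
0\le v(Z_N)\le v(X)+\langle e,Z_N-X\rangle+\frac t2\le t-2t+\frac t2<0.
\]
This contradiction proves the claim and the theorem.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:qual}}

\begin{proof}[Proof of Theorem \ref{t:qual}]
Since $\sigma\ll\omega$, the absolutely continuous part of $\omega$ with respect to $\sigma$ has positive density $\sigma$-a.e. By Lemma \ref{l:tan}, for $\sigma$-a.e.\ $q$ there are $r_j\to0$ such that hypothesis (a) of Theorem \ref{t:hole} holds with $q_j=q$ and $c_j=1$.

The finite measure $|\nabla A|\chi_\Omega\,dX$ is singular with respect to $\sigma$. By (F3), for $\sigma$-a.e.\ $q$ it gives $B(q,r)$ mass $o(r^{n-1})$. At such a point, Poincar\'e's inequality on a ball $B\subset\Oj\cap B(0,\rho)$ gives
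\[
\int_B|A_j-(A_j)_B|\le C\rho\int_B|\nabla A_j|\le C\rho\,r_j^{1-n}\int_{\Omega\cap B(q,\rho r_j)}|\nabla A|\longrightarrow0.
\]
So hypothesis (b) holds too.

For $\sigma$-a.e.\ $q$, Theorem \ref{t:hole} now provides $P\in\R^n$ and $s>0$ such that $B(q+r_jP,sr_j)\subset\Omega^c$ for infinitely many $j$. Thus $\Omega^c$ has positive upper density at $q$. So does $\Omega$, by the corkscrew condition. Hence $\HH(\pO\setminus\partial_*\Omega)=0$. Since $\HH(\pO)<\infty$, (F4) shows that $\Omega$ has finite perimeter and that $\partial_*\Omega$ is rectifiable. Therefore $\pO$ is rectifiable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It suffices to check that $\sigma\ll\omega$. Fix a small $r_1>0$ and cover $\pO$ by finitely many surface balls of radius $r_1$. Every surface ball $\Delta$ of radius less than $r_1$ lies in the double of one of them. The finitely many elliptic measures that \eqref{Ainf} associates with these doubles are all comparable to $\omega$. Hence, for every such $\Delta$ and every Borel set $E\subset\Delta$,
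\begin{equation}\label{Afixed}
\frac{\omega(E)}{\omega(\Delta)}\le C\left(\frac{\sigma(E)}{\sigma(\Delta)}\right)^\theta.
\end{equation}
Suppose that $\omega(F)=0<\sigma(F)$ for some Borel set $F$. Take $E=\Delta\setminus F$, and let $\Delta$ shrink to a $\sigma$-density point of $F$. The left side of \eqref{Afixed} equals $1$ while the right side tends to $0$, which is impossible.
\end{proof}

\section{Continuous coefficients: reduction to Theorem \ref{t:hole}}

For Theorem \ref{t:cont} the centers $q_j$ must be allowed to move, as in the pseudo blow-ups of \cite{TZ}. We find them by locating a Lebesgue point of a limit measure.

\begin{proof}[Proof of Theorem \ref{t:cont}]
If the conclusion fails, then for each integer $i\ge1$ there are $p_i\in\pO$ and $0<s_i<1/i$ such that
\begin{equation}\label{nohole}
B(p_i,s_i)\setminus\Omega\ \text{ contains no ball of radius }s_i/i.
\end{equation}
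We let $i\to\infty$ along subsequences, keeping the original indices. The measures $\sigma_{p_i,s_i}$ are Ahlfors regular with uniform constants, and their supports contain $0$. So we may assume that they converge weakly to a measure $\tau\in\MM$. Each point of $\spt\tau$ is a limit of points of their supports, and therefore $\tau$ is Ahlfors regular as well.

Choose $B=B(0,\rho)$ with $\frac12<\rho<1$ and $\tau(\partial B)=0$. Choose $a_i>0$ so that $\mu^i=a_i\,\omega_{p_i,s_i}|_B$ is a probability measure. We may assume that $\mu^i$ converges weakly to a probability measure $\mu$ on $\overline B$. Inequality \eqref{Afixed} used only the $A_\infty$ hypothesis, and for large $i$ it gives $\mu^i(E)\le C\sigma_{p_i,s_i}(E)^\theta$ for all Borel sets $E$. If $U$ is a bounded open neighborhood of a compact set $F$, then
\[
\mu(F)\le\liminf_i\mu^i(U)\le C\tau(\overline U)^\theta.
\]
Shrinking $U$ to $F$ shows that $\mu\ll\tau$, and in particular $\mu(B)=1$. By Lemma \ref{l:tan}, there are $Y\in B\cap\spt\tau$ and $t_j\to0$ such that $\mu_{Y,t_j}\rightharpoonup\nu\in\MM$.

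Pick $Y_i\in(\pO-p_i)/s_i$ with $Y_i\to Y$. For fixed $j$, we have $(\mu^i)_{Y_i,t_j}\rightharpoonup\mu_{Y,t_j}$ as $i\to\infty$. Weak convergence of positive Radon measures is metrizable, so we can choose $i=i(j)\ge j/t_j$ such that $(\mu^i)_{Y_i,t_j}\rightharpoonup\nu$ as $j\to\infty$. With this $i$, set
\[
q_j=p_i+s_iY_i,\qquad r_j=s_it_j,\qquad c_j=a_i.
\]
Then $\omega_j$ agrees with $(\mu^i)_{Y_i,t_j}$ on $(B-Y_i)/t_j$, and these balls eventually contain any given bounded set. So hypothesis (a) of Theorem \ref{t:hole} holds. Hypothesis (b) holds because $A$ is uniformly continuous in $\Omega$.

Hence there are $P$ and $s>0$ such that $B(q_j+r_jP,sr_j)\subset\Omega^c$ for infinitely many $j$. For large $j$ this ball lies in $B(p_i,s_i)$, and its radius is $ss_it_j\ge sj\,s_i/i>s_i/i$. This contradicts \eqref{nohole}.
\end{proof}

\end{document}
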